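# All-photonic quantum key distribution beyond $\eta^{2/5}$ with loss detection alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Without quantum memories or error correction, the best known key rate over a channel of transmissivity $\eta$ scales as $\eta^{2/5}$, for quantum signals at two-thirds of the classical speed. We improve this to $\eta^{4/15}$, up to powers of $\ln(1/\eta)$. With no speed difference at all, we obtain $\eta^{1/3}$. The protocols are measurement-device-independent, use at most two photons per signal, and never recover from a lost photon. They rest on a heralded transmission line whose success probability scales as the two-thirds power of its transmissivity, which is optimal among continuously checked qubit lines. They need a number of ideal stations that grows with distance, and we prove that every improvement on the exponent $2/5$ needs such growth.

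---

*Introduction* — The rate of quantum key distribution (QKD) over a fiber of transmissivity $\eta$ is at most $-\log_2(1-\eta)$ bits per use [1]. One intermediate station raises the limit to the single-repeater bound, $\mathrm{SKC}_1=-\log_2(1-\sqrt\eta)$ [2]. Adaptive measurement-device-independent QKD [3] and twin-field QKD [4] reach this square-root scaling without memories. All-photonic repeaters [5,6] scale far better, but they rely on codes that correct photon loss.

Winnel *et al.* [7] recently passed the square root with neither memories nor error correction. They combine dual-rail Bell pairs, quantum non-demolition (QND) measurements, switches and Bell-state measurements (BSMs) with classical messages that outrun the photons. If $f=c_{\rm q}/c_{\rm c}$ is the ratio of the quantum and classical speeds, their ideal rate approaches

$$K_{\rm dual}=\tfrac12\,\eta^{f/(1+f)} \tag{1}$$

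as the number of nodes grows. The exponent is $2/5$ at $f=2/3$ and returns to $1/2$ at $f=1$. To our knowledge this is the best scaling known in this setting.

Our starting point is noiseless loss suppression [8]. There, a weakly excited single-rail qubit crosses a fiber, which damps its one-photon component. A noiseless amplifier [9] then restores the balance by damping the vacuum component. We observe that *a further length of fiber can serve as the amplifier*. If the vacuum component is re-encoded as two photons and the one-photon component as vacuum, then propagation without loss applies exactly the required filter. The probability normally spent on amplification now also moves the qubit forward.

The two-photon/vacuum encoding is a known loss-detecting relative of the binomial codes [10], and has been realized as an erasure qubit [11]. An amplifier that spans distance also appears in Ref. [12], where a counter-propagating photon gives a $\sqrt\eta$ relay. Our amplifier acts entirely in the forward direction, so its heralds travel with the signal. Its advantage therefore multiplies those of multiplexing [3] and fast classical communication [7].

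With $\lambda=\ln(1/\eta)$, our main result is the achievable rate

$$K\ \ge\ \frac{\eta^{\frac23\cdot\frac{f}{1+f}}}{\mathrm{poly}(\lambda)}, \tag{2}$$

using $O(\lambda^3)$ stations. The exponent of Eq. (1) is reduced by one third for every $0<f\le1$. As in the ideal protocol of Ref. [7], operations are perfect and instantaneous, multiplexing is unlimited, and fiber loss is the only noise. All derivations are in the Supplemental Material.

*Fiber as a noiseless amplifier* — We measure distance in attenuation lengths, so a length $g$ has transmissivity $e^{-g}$. We use two encodings of a qubit in one mode:

$$\text{single-rail: }\ |0_L\rangle=|0\rangle,\ |1_L\rangle=|1\rangle;\qquad \text{inverted: }\ |0_L\rangle=|2\rangle,\ |1_L\rangle=|0\rangle .$$

Alice prepares $(|0\rangle|0_L\rangle+\sqrt\mu\,|1\rangle|1_L\rangle)/\sqrt{1+\mu}$ with $\mu$ small. The signal first travels a length $x$ in the single-rail encoding, which multiplies the weight of $1_L$ by $e^{-x}$. A loss here is undetected, but it is rare because $1_L$ is rare.

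The signal then travels a length $w$ in the inverted encoding. Closely spaced QND parity checks discard it if they find an odd photon number. This stretch multiplies the weight of $0_L$ by $e^{-2w}$.

Choose $e^{-2w}=\mu e^{-x}$. A line of length $g=x+w$ then delivers a Bell pair with probability

$$P_0=\frac{2\mu^{2/3}}{1+\mu}\,e^{-2g/3}, \tag{3}$$

and at most a fraction $\mu/(2+\mu)$ of the accepted signals are faulty. A dual-rail photon succeeds with probability $e^{-g}$.

Nothing is corrected. In either encoding a lost photon reveals the logical value and destroys the entanglement, as it does for a dual-rail qubit. The exponent $2/3$ is optimal: no sequence of continuously checked qubit encodings and filters does better, whatever the number of modes or photons.

Let Alice and Bob each run such lines to a central station, which pairs the accepted signals and performs a complete BSM. With sufficiently many checks and $\eta\le1/20$, the key rate is

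$$K\ \ge\ \tfrac17\,\eta^{1/3}. \tag{4}$$

This requires no speed difference. At 0.2 dB/km it exceeds $\mathrm{SKC}_1$ beyond 302 km, and it exceeds $\frac12\eta^{2/5}$ beyond 409 km.

*Proposed architecture* — Two changes lead from Eq. (4) to Eq. (2).

First, we alternate the two encodings in short cycles, with lengths in the ratio $2:1$. We call the result an *alternating line*. One long inverted stretch would need exponentially many checks to suppress undetected two-photon loss. Short cycles need only polynomially many.

Second, we use the catch-up principle of Ref. [7] to herald part of the distance in advance. Alice's half of the network consists of an alternating line followed by $N$ cells, and Bob's half is its mirror image. Each cell has the form

$$R_j\ \xleftarrow{\ \text{dual-rail}\ }\ \text{Bell source}\ \xrightarrow{\ \text{dual-rail}\ }\ \text{QND probe}\ \xrightarrow{\ \text{alternating line}\ }\ R_{j+1}.$$

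The probe reports back to the relay $R_j$. When Alice's signals arrive, $R_j$ therefore knows which pairs have survived the stretch between itself and the probe. It teleports each accepted signal through one of those pairs, and its outcomes catch up with the forward signals at $R_{j+1}$. Only a fraction $2f/(1+f)$ of the cell attenuates Alice's signals, and it does so at two-thirds of the usual rate.

The central station, Charlie, pairs the accepted signals from the two sides. He interferes each pair on a balanced beamsplitter and keeps single-photon detections, as in single-photon twin-field QKD [13].

*Secret key rate* — Set $r=(1-f)/(1+f)$ and $q=1+4f/[3(1-f)]$. With $N$ cells per side, and provided $s_N\lambda\ge1$, the asymptotic rate against general attacks satisfies

$$K_N\ \ge\ \frac{\theta_N\,2^{-N}}{20s_N\lambda+3}\;\eta^{s_N},\qquad s_N=\frac23\cdot\frac{f}{1+f}\cdot\frac1{1-rq^{-N}}. \tag{5}$$

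Here $\theta_0=1$ and $\theta_N=2/5$ for $N\ge1$. For $f=1$ we use only $N=0$. Taking $N=O(\ln\lambda)$ gives Eq. (2). At $f=2/3$ the exponents compare as follows.

| Swapping levels $N$ | 0 | 1 | 2 | $\infty$ |
|---|---|---|---|---|
| Ref. [7] | $1/2$ | $3/7$ | $35/86$ | $2/5$ |
| This work | $1/3$ | $11/39$ | $121/447$ | $4/15$ |

We also prove two upper bounds for networks whose buffers are as lossy as the fiber. They show that a new ingredient and a growing number of stations are both needed.

(i) Every protocol built from dual-rail Bell pairs, QND heralding, switching and BSMs has $K\le\frac12\eta^{f/(1+f)}$, for any number, placement and timing of the nodes. Equation (1) is therefore exactly optimal in its class.

(ii) Every protocol in which the users send at most one qubit per mode, and the relays act at $n$ points in spacetime, has

$$K\le 2^{\,n+1}\,\eta^{f/(1+f)} . \tag{6}$$

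This holds for arbitrary relay operations.

By Eq. (6), any better exponent needs $n=\Omega(\lambda)$. This threshold is nearly sharp. A $k$-photon version of our line improves the exponent with $O(\lambda^{1+2/(k-1)})$ stations, for every fixed $k\geq 2$.

These are results about ideal scaling, and the constants are large. At $f=2/3$ and 0.2 dB/km, the $N=1$ bound in Eq. (5) exceeds Eq. (1) from 1250 km onward. Our unoptimized parameters there call for about $10^7$ cycles per side. The insertion loss of a station must also be small compared with the fiber loss between stations. We claim no advantage with present devices.

*Conclusion* — Detecting loss and discarding failures suffices for $\eta^{1/3}$ scaling with no speed difference, and for $\eta^{4/15}$ scaling at $f=2/3$. The gain comes from using the fiber's own attenuation as a noiseless amplifier. The factor $2/3$ is optimal for a single checked line. We have not shown that $4/15$ is optimal among all networks that only detect loss. It also remains open whether such networks can improve the exponent when each station has a fixed insertion loss.

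---

# Supplemental Material

## S1. Model and security

Lengths are in attenuation lengths and $c_{\rm q}=1$. Alice and Bob are a distance $\lambda$ apart, and a classical message takes time $f$ per unit length. Each fiber section carries at most $m$ modes per run. The rate is the key length per run divided by $m$, as $m\to\infty$. A dual-rail qubit thus counts as two uses, as in Ref. [7].

Changes of encoding are fixed isometries. We take them to be deterministic until Sec. S5.

Each pulse of Alice or Bob is half of the state

$$\sqrt{p_0}\,|0\rangle|0_L\rangle+\sqrt{p_1}\,|1\rangle|1_L\rangle,\qquad p_0=\frac1{1+\mu},\quad p_1=\frac{\mu}{1+\mu}. \tag{S.1}$$

The retained qubit is measured at once in a random basis, $Z$ or $X$, so no memory is needed. A common phase reference is assumed.

All stations may belong to the eavesdropper. They announce which pulses were paired, together with a Pauli correction. The emitted state, averaged over the measurement outcome, does not depend on the basis. The users' measurements can therefore be deferred until after the announcement.

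The protocol is then entanglement-based BB84 on qubit pairs supplied by the eavesdropper. With strongly biased basis choices, it yields asymptotically

$$1-h(e_Z)-h(e_X) \tag{S.2}$$

secret bits per announced pair against general attacks [14]. Here $h$ is the binary entropy and $e_Z,e_X$ are the observed error rates. It remains to compute the yield and error rates of the honest network.

## S2. State and success probabilities of the line

We treat the inverted encoding $|0_L\rangle=|k\rangle$, $|1_L\rangle=|0\rangle$ for any integer $k\ge2$, and set $\kappa=k/(k+1)$. A check projects onto photon numbers divisible by $k$. The main text uses $k=2$.

Every map below acts on the populations $(\rho_{00},\rho_{11})^{\mathsf T}$ by a nonnegative matrix and multiplies $\rho_{01}$ by a positive number. In particular, it commutes with conjugation by $Z$.

### The two stretches

A single-rail stretch of length $x$ has Kraus operators $\mathrm{diag}(1,e^{-x/2})$ and $\sqrt{1-e^{-x}}\,|0_L\rangle\langle1_L|$. Its population matrix and coherence factor are

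$$\begin{pmatrix}1&1-e^{-x}\\0&e^{-x}\end{pmatrix},\qquad e^{-x/2}. \tag{S.3}$$

An inverted stretch of length $w$ has $M$ steps of length $\delta=w/M$, each ending in a check. A step is accepted only if no photon or all $k$ photons are lost. The accepted Kraus operators are $\mathrm{diag}(e^{-k\delta/2},1)$ and $(1-e^{-\delta})^{k/2}|1_L\rangle\langle0_L|$. Composing the $M$ steps gives

$$\begin{pmatrix}e^{-kw}&0\\y&1\end{pmatrix},\qquad e^{-kw/2},\qquad y=(1-e^{-\delta})^k\sum_{i=0}^{M-1}e^{-ik\delta}\le M\delta^k. \tag{S.4}$$

Every Kraus operator that involves a lost photon has rank one. This is the precise sense in which no error is corrected.

### One long cycle: Eqs. (3) and (4)

Take $k=2$ and $M\to\infty$, so that $y\le w^2/M\to0$. Choose $w=[g+\ln(1/\mu)]/3$ and $x=g-w$. Then $x\ge0$ whenever $e^{-2g}\le\mu$, and

$$e^{-2w}=\mu e^{-x}=(\mu e^{-g})^{2/3}.$$

Applying Eqs. (S.3) and (S.4) to Eq. (S.1) gives the unnormalized state

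$$2p_0(\mu e^{-g})^{2/3}\Big[\,|\Phi^+\rangle\langle\Phi^+|+\tfrac\mu2(1-e^{-x})\,|10\rangle\langle10|\,\Big],$$

where $|\Phi^+\rangle=(|00\rangle+|11\rangle)/\sqrt2$. This proves Eq. (3). The faulty fraction is $\epsilon\le\mu/(2+\mu)$.

Now set $g=\lambda/2$ and $\mu=1/20$, so that $\epsilon\le1/41$. Each side delivers more than $0.258\,\eta^{1/3}$ accepted signals per use, with $\langle ZZ\rangle=1-2\epsilon$ and $\langle XX\rangle=1-\epsilon$.

A complete BSM with Pauli correction multiplies the correlators of the two sides. Hence $e_Z=2\epsilon(1-\epsilon)<0.0476$ and $e_X=\epsilon-\epsilon^2/2<0.0241$. Expression (S.2) then exceeds $0.555$.

Since $0.258\times0.555>1/7$, continuity gives Eq. (4) for a sufficiently large finite $M$.

### Many cycles

A cycle is a single-rail stretch of length $kw$, then an inverted stretch of length $w$, then conversion back to single-rail. Put $T=e^{-kw}$. The coherence factor is $T$, and the population matrix is

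$$\begin{pmatrix}T&0\\y&1\end{pmatrix}\begin{pmatrix}1&1-T\\0&T\end{pmatrix}=T\begin{pmatrix}1&0\\b&1\end{pmatrix}\begin{pmatrix}1&a\\0&1\end{pmatrix},\qquad a=1-T,\quad b=\frac yT. \tag{S.5}$$

Consider any sequence of cycles of total length $G$. The factors $T$ multiply to $e^{-\kappa G}$. The sequence therefore has

$$\boxed{\text{population matrix }e^{-\kappa G}U,\qquad\text{coherence factor }e^{-\kappa G},} \tag{S.6}$$

where $U$ is the product of the unit triangular matrices in Eq. (S.5). In particular, $\det U=1$ and $U_{00},U_{11}\ge1$.

Let $a_\Sigma$ and $b_\Sigma$ be the sums of $a$ and $b$ over the cycles. Since $a\le kw$, we have $a_\Sigma\le\kappa G$.

Expand $U$ in the off-diagonal entries of its factors. Because $(|0\rangle\langle1|)^2=(|1\rangle\langle0|)^2=0$, only terms in which the $a$'s and $b$'s alternate survive. The terms of a diagonal entry with $j$ factors of each kind sum to at most $(a_\Sigma b_\Sigma)^j$. Terms of $U_{01}$ have one extra $a$, and terms of $U_{10}$ have one extra $b$. Thus, if $a_\Sigma b_\Sigma<1$,

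$$U_{00},U_{11}\le z,\qquad U_{01}\le z\,a_\Sigma,\qquad U_{10}\le z\,b_\Sigma,\qquad z=\frac1{1-a_\Sigma b_\Sigma}. \tag{S.7}$$

## S3. Node positions and key rate scaling

Alice's initial line has length $G_0$ and ends at $R_1$. Cell $j$ runs from $R_j$ to $R_{j+1}$ and has length $\ell_j$. Charlie is $R_{N+1}$. Cells are used only when $f<1$.

### Timing constraints

Measure position from $R_j$, and time from the arrival of Alice's signals there. Place the source at $d=(1-f)\ell_j/2$ and fire it at time $-d$. Place the probe at $r\ell_j\ge d$.

The backward photon reaches $R_j$ at time $0$. The forward signal passes position $\xi$ at time $\xi-(1-f)\ell_j$.

The probe's report reaches $R_j$ at time
$$r\ell_j-(1-f)\ell_j+fr\ell_j=0 .$$
The forward signal reaches $R_{j+1}$ at time $f\ell_j$, together with the message sent from $R_j$ at time $0$. Check outcomes are sent forward and arrive no later than the signal.

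Every switch therefore has its information in time, and no quantum signal waits.

### Recurrence

Let $G_j$ be the total length of alternating line between Alice and $R_{j+1}$, so that $G_j=G_{j-1}+(1-r)\ell_j$. We choose

$$r\ell_j=\kappa G_{j-1}, \tag{S.8}$$

which will match the supply of heralded pairs to the demand. Then

$$G_j=q^jG_0,\qquad q=1+\kappa\,\frac{1-r}{r}=1+\frac{2\kappa f}{1-f}.$$

### Closed form

The length of Alice's half is

$$\frac\lambda2=G_0+\frac{G_N-G_0}{1-r}=G_N\,\frac{1-rq^{-N}}{1-r}.$$

Define $E=\kappa G_N$ and $s_N=E/\lambda$. Since $(1-r)/2=f/(1+f)$,

$$\boxed{s_N=\kappa\,\frac{f}{1+f}\,\frac{1}{1-rq^{-N}},\qquad s_0=\frac\kappa2,\qquad s_\infty=\kappa\,\frac f{1+f}.} \tag{S.9}$$

## S4. Secret key rate derivation

**Step 1: Parameters.** Assume $E\ge1$ and set

$$\mu=\frac1{20E},\qquad \delta_*=\tfrac12(50E)^{-2/(k-1)}.$$

Divide each alternating line into the fewest equal cycles with $w\le\delta_*$, and use $M=1$. Then $b=(e^w-1)^k\le(2w)^k$. The values of $w$ on one side sum to $E/k$, so

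$$a_\Sigma\le E,\qquad b_\Sigma\le\frac{2E}{k}(2\delta_*)^{k-1}\le\frac1{2500E}. \tag{S.10}$$

**Step 2: One side.** Each source emits $m/2$ dual-rail copies of $|\Psi^+\rangle$, where $|\Psi^\pm\rangle=(|01\rangle\pm|10\rangle)/\sqrt2$. Photons that pass the QND measurement at $R_j$ or at the probe are converted to single-rail. Call a pair *available* if both of its photons passed.

The relay $R_j$ assigns each accepted incoming signal to a distinct available pair. It mixes the signal with its half of that pair on a balanced beamsplitter and keeps the outcomes with exactly one photon. These outcomes project onto $|\Psi^\pm\rangle$, and teleport with Kraus operators $\frac12 I$ and $\frac12Z$.

This measurement and the forward line act on different systems, so their order is irrelevant. The $Z$ commutes with all later lines and is corrected in the classical data. Each cell therefore applies the map of its line, multiplied by $1/2$.

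Suppose enough pairs are available, which Step 5 verifies. By Eq. (S.6), the state of Alice's qubit and the signal reaching Charlie is

$$2^{-N}e^{-E}\Big[\sum_{x,i}p_xU_{ix}\,|x,i\rangle\langle x,i|+\sqrt{p_0p_1}\,\big(|00\rangle\langle11|+|11\rangle\langle00|\big)\Big]. \tag{S.11}$$

The trace of the bracket is $W=p_0(U_{00}+U_{10})+p_1(U_{01}+U_{11})$.

**Step 3: Charlie's measurement.** Project the signals of two copies of the bracket onto $|\Psi^\pm\rangle$, correct the sign, and add the two outcomes. The population of $|xx'\rangle$ becomes

$$p_xp_{x'}(U_{0x}U_{1x'}+U_{1x}U_{0x'}).$$

The only coherence is $p_0p_1$, between $|01\rangle$ and $|10\rangle$. Using $\det U=1$, the users' unnormalized state is

$$2p_0p_1\big(|\Psi^+\rangle\langle\Psi^+|+\nu\,\sigma\big),\qquad \nu=2U_{01}U_{10}+\frac{U_{00}U_{10}}{\mu}+\mu\,U_{01}U_{11}, \tag{S.12}$$

where $\sigma$ is a normalized state diagonal in the $Z$ basis.

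**Step 4: Error rates.** Equations (S.7) and (S.10) give

$$\nu\le\Big(\frac{2500}{2499}\Big)^2\Big(\frac2{2500}+\frac{20}{2500}+\frac1{20}\Big)<0.059 .$$

After Bob flips his $Z$ outcomes,

$$e_Z\le\frac{\nu}{1+\nu}<0.056,\qquad e_X=\frac{\nu}{2(1+\nu)}<0.028 .$$

Since $h(0.056)<0.312$ and $h(0.028)<0.185$, expression (S.2) exceeds $1/2$.

Each diagonal entry of $U$ is at most $U_{00}U_{11}=1+U_{01}U_{10}$. With $\mu\le1$, this gives

$$W\le1+U_{01}U_{10}+U_{10}+\mu U_{01}\le1+\nu. \tag{S.13}$$

Equation (S.10) also holds for every initial part of the chain, so $W<1.059$ at every relay.

**Step 5: Supply and demand.** Each user sends $\theta_Nm$ pulses. For $N\ge1$, the mean number of accepted signals at $R_j$ is at most

$$\tfrac25\times1.059\;m\,e^{-\kappa G_{j-1}} .$$

By Eq. (S.8), the mean number of available pairs is

$$\tfrac12\,m\,e^{-r\ell_j}=\tfrac12\,m\,e^{-\kappa G_{j-1}},$$

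which is strictly larger. By the law of large numbers, the probability of a shortage at any relay vanishes as $m\to\infty$. The fraction of signals left unpaired by Charlie also vanishes. The switches act only on heralds, so they do not alter the conditional states above.

**Step 6: Key rate.** Charlie forms $\theta_N2^{-N}e^{-E}W$ pairs per use. Each succeeds with probability $2p_0p_1(1+\nu)/W^2$ and then yields more than half a secret bit. By Eq. (S.13),

$$K_N\ge\theta_N2^{-N}e^{-E}p_0p_1 .$$

Finally, $1/(p_0p_1)=\mu^{-1}+2+\mu\le20E+3$. Hence

$$\boxed{K_N\ge\frac{\theta_N\,2^{-N}}{20s_N\lambda+3}\,\eta^{s_N}.} \tag{S.14}$$

For $k=2$ this is Eq. (5).

**Step 7: Many cells.** For $f=1$, the case $N=0$ already gives Eq. (2). For $f<1$, take $N=\lceil\log_q\lambda\rceil$. Then

$$(s_N-s_\infty)\lambda\le \frac{s_\infty r}{1-r}\le\frac12,\qquad 2^{-N}\ge\tfrac12\lambda^{-\ln2/\ln q}.$$

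This proves Eq. (2). For $k=2$ and $f=2/3$ we have $q=11/3>2$, so

$$\boxed{K=\Omega\big(\eta^{4/15}/\lambda^2\big).}$$

## S5. Station count and linear-optical conversions

### Number of stations

Each side has at most $E/(k\delta_*)+N+1$ cycles, with two stations per cycle. The total number of stations is therefore

$$n=O\Big(\frac Ek\,(50E)^{2/(k-1)}+N+1\Big).$$

For fixed $k$, the exponent $\frac k{k+1}\cdot\frac f{1+f}$ is reached with $O(\lambda^{1+2/(k-1)})$ stations. For $k=2$ this is $O(\lambda^3)$.

One may also take $k=1+\lceil2\ln(50\lambda)\rceil$. Then $n=O(\lambda/\ln\lambda)$, and Eq. (S.14) exceeds $\eta^{f/(1+f)}$ by a factor $e^{\Omega(\lambda/\ln\lambda)}$. The exponential dependence on $n$ in Eq. (6) is thus necessary.

### Probabilistic conversions

Deterministic conversions are not needed for the exponent. Take $k=2$, and supply each converter with the two-mode Bell state $(|0,0\rangle+|1,2\rangle)/\sqrt2$.

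To invert a single-rail qubit, mix it with the first mode on a balanced beamsplitter and accept a total count of one. This maps $|0\rangle\mapsto|2\rangle$ and $|1\rangle\mapsto|0\rangle$ into the second mode.

To convert back, mix the signal with the second mode of a fresh copy and accept a total count of two. This maps $|2\rangle\mapsto|0\rangle$ and $|0\rangle\mapsto|1\rangle$ into the first mode.

Both conversions succeed with probability $1/2$ for every input. They leave a known sign, which a phase shifter removes.

Dual-rail qubits are converted in the same way, using a dual-rail/single-rail Bell state and a linear-optical BSM. This divides the supply in Step 5 by four, so we divide $\theta_N$ by four.

Now divide each line into the fewest equal cycles with $w\le\ln\lambda$. By Eq. (S.4), $b\le w^2e^{2w}/M$, so $b_\Sigma\le E\lambda^2\ln\lambda/(2M)$. The choice $M=\lceil1250E^2\lambda^2\ln\lambda\rceil$ restores Eq. (S.10).

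Steps 2–6 then apply with an extra factor $1/4$ per cycle. For $N=O(\ln\lambda)$ there are $O(\lambda/\ln\lambda)$ cycles, so

$$K_N\ge\eta^{\,s_N+O(1/\ln\lambda)}.$$

Bell-state sources, linear optics, photon counters, switches and polynomially many QND parity checks therefore suffice for the exponents $1/3$ and $4/15$.

## S6. Optimality of the exponent 2/3

### Definitions

A *continuously checked line* of length $g$ consists of finitely many pieces. On each piece the qubit occupies a two-dimensional, finite-energy subspace of any finite number of modes $\hat a_j$. The state is projected onto this subspace at vanishing spacing and is discarded on failure. Between pieces, any contraction may filter and re-encode the qubit.

Let $\Pi$ be the projector on a piece. Over a length $dx$, the no-loss branch evolves by $1-\frac12\Pi\hat n\Pi\,dx$, where $\hat n=\sum_j\hat a_j^\dagger\hat a_j$. An accepted loss from mode $j$ applies $J^{(j)}\sqrt{dx}$, where $J^{(j)}=\Pi\hat a_j\Pi$.

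The input is any pure state of the signal and a reference qubit. Suppose that the no-loss branch ends in a maximally entangled state, with probability $P_0>0$. Let $P_1$ be the probability of acceptance after exactly one loss. We prove

$$\boxed{P_0\le\exp\!\Big[-\tfrac23\big(g-P_1/P_0\big)\Big].} \tag{S.15}$$

If a fixed positive fraction of the accepted signals is loss-free, then $P_1/P_0$ is bounded and $P_0=O(e^{-2g/3})$. Equation (3) attains this scaling.

### A photon-number inequality

Let $|e_0\rangle,|e_1\rangle$ be an orthonormal basis of the subspace, with mean photon numbers $\bar n_0,\bar n_1$. Write $J^{(j)}_{il}=\langle e_i|\hat a_j|e_l\rangle$.

On two copies of the modes, define $\hat c_j=(\hat a_j\otimes1-1\otimes\hat a_j)/\sqrt2$. The operator that exchanges the copies is $(-1)^{\sum_j\hat c_j^\dagger\hat c_j}$. The antisymmetric state $(|e_0e_1\rangle-|e_1e_0\rangle)/\sqrt2$ therefore has an odd number of photons in the modes $\hat c_j$, and so has at least one.

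Evaluating $2\sum_j\langle\hat c_j^\dagger\hat c_j\rangle\ge2$ in this state gives

$$\bar n_0+\bar n_1+\sum_j\Big(|J^{(j)}_{01}|^2+|J^{(j)}_{10}|^2-2\,\mathrm{Re}\,J^{(j)*}_{00}J^{(j)}_{11}\Big)\ge2 .$$

By the Cauchy–Schwarz inequality, $\sum_j|J^{(j)}_{01}|^2\le\bar n_1$. Hence

$$\bar n_0+2\bar n_1\ge2-\Gamma,\qquad \Gamma=\sum_j\Big(|J^{(j)}_{00}|^2+|J^{(j)}_{11}|^2+|J^{(j)}_{10}|^2\Big). \tag{S.16}$$

Our two encodings have $\Gamma=0$, with $(\bar n_0,\bar n_1)=(0,1)$ and $(2,0)$. Both saturate this inequality.

### Integration along the line

Write the no-loss branch at position $x$ as a $2\times2$ amplitude matrix $F(x)$, with rows labeled by the signal. It is invertible because $F(g)$ is. Let $\rho_0\ge\rho_1>0$ be the eigenvalues of $FF^\dagger$, and take $|e_0\rangle,|e_1\rangle$ to be its eigenvectors. These can be chosen piecewise analytic in $x$.

Within a piece, $d\ln\rho_i/dx=-\bar n_i$. Between pieces, a contraction increases neither eigenvalue. The product $\rho_0\rho_1^2$ starts at no more than $1/8$ and ends at $(P_0/2)^3$. Equation (S.16) therefore gives

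$$P_0^3\le\exp\Big[-2g+\int_0^g\Gamma\,dx\Big]. \tag{S.17}$$

A single loss from mode $j$ at $x$ produces the final amplitude $F(g)F(x)^{-1}J^{(j)}F(x)$. Since $F(g)$ is $\sqrt{P_0/2}$ times a unitary,

$$P_1=\frac{P_0}2\int_0^g\sum_{j,i,l}|J^{(j)}_{il}|^2\,\frac{\rho_l}{\rho_i}\,dx\ \ge\ \frac{P_0}{2}\int_0^g\Gamma\,dx .$$

Substituting this into Eq. (S.17) proves Eq. (S.15).

## S7. Upper bounds from timing

### Definitions

In one run, Alice and Bob each emit $m$ modes at a single instant, $t_A$ and $t_B$ respectively. Their emissions are purified by registers $A$ and $B$ of at most $m$ qubits each. They receive only classical data.

The untrusted relays apply instantaneous quantum instruments at $n$ prescribed points in spacetime. These include state preparations, may involve any number of modes, and produce a public transcript $C$.

Between these points, every quantum signal moves at speed at most $1$ and is attenuated at unit rate in time, whether it is in the channel or in a buffer. Classical signals move at speed at most $1/f$. Key is distilled from many runs.

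### Slicing the protocol

By symmetry, assume $t_B\ge t_A$. Put Alice at $x=0$ and Bob at $x=\lambda$, and define $u=t+fx$. Then $u_B-u_A\ge f\lambda$.

No signal can decrease $u$. The operations can therefore be executed in order of increasing $u$, with ties ordered by time. Along a quantum signal, $\Delta u\le(1+f)\Delta t$.

Let $u_A=u_0<u_1<\dots<u_p=u_B$ be the values of $u$ in this range at which operations occur, so that $p\le n+1$. Every quantum signal crossing the $i$th slice suffers pure loss with transmissivity at most

$$\eta_i=e^{-(u_i-u_{i-1})/(1+f)},\qquad\text{where}\quad\prod_{i=1}^p\eta_i\le\eta^{f/(1+f)}. \tag{S.18}$$

### Dual-rail swapping

Suppose that the users and sources emit only halves of dual-rail Bell pairs, and that the relays only herald, switch and perform BSMs. Alice then has $m/2$ qubits.

Condition on all losses and outcomes, and give lost or discarded photons to the environment. The state is a product of maximally entangled pairs, so each of Alice's qubits has exactly one partner. A partner in the environment or in Alice's own register stays there.

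Bob's qubits do not exist before $u_B$. For a qubit of Alice to end up paired with one of them, its partner must therefore be a photon that survives each slice in turn. Given the earlier history, that photon survives slice $i$ with probability at most $\eta_i$.

By Eq. (S.18), the mean number of pairs shared by Alice and Bob is at most $\frac m2\eta^{f/(1+f)}$. This number bounds the entanglement of formation, and hence the key. For every $n$,

$$\boxed{K\le\tfrac12\,\eta^{f/(1+f)}.}$$

### Arbitrary operations

We use the extendibility of the pure-loss channel [15], a property that also underlies a recent no-go theorem for Gaussian repeaters [16].

Let $Q_i=\lfloor1/\eta_i\rfloor\ge1/(2\eta_i)$. In slice $i$, realize the loss of each mode as a balanced $Q_i$-way splitter followed by further loss. Copy all classical data, and run a separate copy of the remaining protocol on each splitter output. Do this in every slice.

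The result is a joint state of Alice's single register $A$ and $Q=\prod_iQ_i$ systems $B_lC_l$. Every marginal on $AB_lC_l$ equals the true output $\rho_{ABC}$. By Eq. (S.18),

$$Q\ge2^{-(n+1)}\eta^{-f/(1+f)}.$$

An eavesdropper who operates the fibers and relays can hold a purification of $\rho_{ABC}$. Give the transcript to Bob. The distillable key per run is then at most the squashed entanglement $E_{\rm sq}(A{:}BC)$ [17].

Squashed entanglement is at most $\log_2\dim A$. It is also monogamous, meaning that $E_{\rm sq}(A{:}XY)\ge E_{\rm sq}(A{:}X)+E_{\rm sq}(A{:}Y)$ [18]. Hence $Q\,E_{\rm sq}(A{:}BC)\le m$. Dividing by the $m$ channel uses gives Eq. (6):

$$\boxed{K\le 2^{\,n+1}\,\eta^{f/(1+f)}.}$$
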